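\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Unitary bispectral duality for the Toda chain]
{Unitary bispectral duality for the quantum Toda chain with a Morse boundary potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the bispectral duality of the open quantum Toda chain with a one-sided Morse potential is implemented by a unitary transform, for every real value of the boundary coupling. The Plancherel measure is explicit. For sufficiently attractive coupling it has extra components, in which exactly one particle is bound. For all complex couplings we establish an inversion formula and a Paley--Wiener theorem, and we determine all entire solutions with hyperoctahedral symmetry of the dual difference equations. These equations turn out to characterize the hyperoctahedral Whittaker function under a growth condition with a sharp threshold.
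\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
This paper is concerned with the spectral theory of the Toda Hamiltonian
\begin{equation}\label{H}
\mathrm{H}=-\frac12\sum_{1\le j\le n}\frac{\partial^2}{\partial x_j^2}
+\sum_{1\le j<n}e^{-x_j+x_{j+1}}+\frac g2\,e^{-x_n}+\frac18\,e^{-2x_n}
\end{equation}
and of its bispectral dual. The Morse term at the end of the chain is one of the integrable boundary interactions of Sklyanin and Inozemtsev \cite{Sk,I}. Van Diejen and Emsiz \cite{DE1} constructed an eigenfunction $\Phi_\xi(x)$ of $\mathrm H$, the hyperoctahedral Whittaker function. Their main theorem says that it also solves $n$ difference equations in the spectral variable,
\begin{equation}\label{dual-intro}
D_\ell\,\Phi_\xi(x)=e^{x_1+\cdots+x_\ell}\,\Phi_\xi(x)\qquad(\ell=1,\dots,n).
\end{equation}
This generalizes the dual equations of the chain without boundary term \cite{KL,B}; related models were treated in \cite{DE2}. Recently Belousov, Derkachov and Khoroshkin \cite{BDK1,BDK2} found Gauss--Givental and Mellin--Barnes integrals for $\Phi_\xi(x)$ when $g>-\frac12$, and rederived \eqref{dual-intro} from them. For the same couplings they stated orthogonality and completeness relations, with a derivation that they describe as heuristic.

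Our aim is to turn \eqref{dual-intro} into an equivalence of quantum systems, and to prove its converse. Specifically, we show the following.
\begin{itemize}
\item For \emph{every real} $g$, the transform with kernel $\Phi_\xi(x)$ is unitary onto an explicit Hilbert space, in which the $D_\ell$ are essentially self-adjoint and commute strongly (Theorem \ref{thm:plancherel} and Corollary \ref{cor:sa}). For $g>-\frac12$ this proves the relations proposed in \cite{BDK2}. For $g<-\frac12$ those relations acquire additional terms, which we compute.
\item For \emph{every complex} $g$, the transform is an isomorphism between two explicit test function spaces, with an explicit inverse (Theorem \ref{thm:PW}).
\item For every complex $g$, all meromorphic solutions and all symmetric entire solutions of \eqref{dual-intro} can be listed (Theorem \ref{thm:solutions}). A sharp growth condition singles out $\Phi_\xi(x)$ among the latter (Theorem \ref{thm:unique}).
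\end{itemize}

For the Toda chains of reductive Lie algebras, which include the case $g=0$ of \eqref{H}, unitarity is known; see \cite{Se,W} and, for type $A$, also \cite{K}. For $n=1$ it amounts to the classical eigenfunction expansion of the Morse oscillator, whose dual difference operator is discussed in \cite{N}. An analogous Plancherel theorem with lower-dimensional spectrum, for the hypergeometric transform of type $BC$, is due to Honda, Oda and Shimeno \cite{HOS}. The idea of deriving an inversion formula from difference operators in the spectral variable is Cherednik's \cite{C}, and shifting the contour in a Harish-Chandra expansion is the method of Helgason and Rosenberg, cf.\ \cite{R}. Solution spaces spanned by Harish-Chandra series occur for Macdonald operators in \cite{LS}. The only facts about $\Phi_\xi(x)$ that we take for granted are those of \cite{DE1}. In particular no integral representation is used, and this is why no restriction on $g$ arises.

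The material is arranged as follows. Section \ref{sec:prelim} recalls what is needed from \cite{DE1}. The results on the solutions of the dual system are stated in Section \ref{sec:solutions}, and those on the transform in Section \ref{sec:transform}. The rest of the paper contains the proofs. Sections \ref{sec:estimates} and \ref{sec:operators} collect estimates and properties of the dual operators, after which Sections \ref{sec:proof-solutions}--\ref{sec:proof-plancherel} establish the theorems.

\begin{remark}
A translation of all positions brings any boundary potential $ae^{-x_n}+be^{-2x_n}$ with $b>0$ to the form in \eqref{H}. Throughout we write
\[
\kappa:=g+\tfrac12 .
\]
This is the parameter called $g$ in \cite{BDK2}. The letters $K$ and $N$ denote constants that may change from line to line.
\end{remark}

\section{Hyperoctahedral Whittaker function: dual difference equations}\label{sec:prelim}
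Let $e_1,\dots,e_n$ be the standard basis of $\C^n$, $\ip\cdot\cdot$ the standard bilinear form, and $|\cdot|$ the Euclidean norm. The group $W$ of signed permutations is the Weyl group of $\mathcal R:=\{\pm2e_j\}\cup\{\pm e_j\pm e_k\mid j<k\}$. We put
\begin{gather*}
\alpha_j:=e_j-e_{j+1}\ \ (j<n),\quad \alpha_n:=e_n,\quad \omega_\ell:=e_1+\dots+e_\ell,\quad \rho:=\omega_1+\dots+\omega_n,\\
q(\xi):=\ip\xi\xi,\qquad E_\ell(x):=e^{\ip{\omega_\ell}x},\qquad \A:=\{x\in\R^n\mid x_1>\dots>x_n>0\}.
\end{gather*}
We write $\nu\ge0$ if $\nu$ is a nonnegative integral combination of the $\alpha_j$, and $\nu>0$ if moreover $\nu\ne0$. It is convenient to work with
\[
L:=-2\mathrm H=\nabla^2-Q,\qquad Q(x):=2\sum_{j<n}e^{-\ip{\alpha_j}x}+ge^{-x_n}+\tfrac14e^{-2x_n}.
\]

Let $d_\nu(\xi):=\ip{\nu-2\xi}\nu$. On $\mathbb U:=\{\xi\in\C^n\mid d_\nu(\xi)\ne0\ \forall\nu>0\}$ the Harish-Chandra series is defined by
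\[
\phi_\xi(x)=e^{\ip\xi x}\psi_\xi(x),\qquad \psi_\xi(x):=\sum_{\nu\ge0}a_\nu(\xi)e^{-\ip\nu x},
\]
where $a_0=1$, $a_\nu=0$ unless $\nu\ge0$, and
\begin{equation}\label{rec}
d_\nu\,a_\nu=2\sum_{j<n}a_{\nu-\alpha_j}+g\,a_{\nu-\alpha_n}+\tfrac14a_{\nu-2\alpha_n}\qquad(\nu>0).
\end{equation}
Notice that
\begin{equation}\label{quasi}
\phi_\xi(x+2\pi i\lambda)=e^{2\pi i\ip\lambda\xi}\phi_\xi(x)\qquad(\lambda\in\Z^n).
\end{equation}
The hyperoctahedral Whittaker function is
\begin{gather}
\Phi_\xi(x):=\sum_{w\in W}C(w\xi)\phi_{w\xi}(x),\label{connection}\\
C(\xi):=\prod_j\frac{\Gamma(2\xi_j)}{\Gamma(\kappa+\xi_j)}\prod_{j<k}\Gamma(\xi_j+\xi_k)\Gamma(\xi_j-\xi_k).\nonumber
\end{gather}

For disjoint $J,I\subset\{1,\dots,n\}$ and signs $\epsilon_j$ ($j\in J$), let
\begin{align*}
V_{\epsilon J,I}(\xi):={}&\prod_{j\in J}\frac{\kappa+\epsilon_j\xi_j}{2\xi_j(2\xi_j+\epsilon_j)}
\prod_{j\in J,\,k\in I}\frac1{\xi_j^2-\xi_k^2}\\
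&\times\prod_{\substack{j,j'\in J\\ j<j'}}\frac1{(\epsilon_j\xi_j+\epsilon_{j'}\xi_{j'})(1+\epsilon_j\xi_j+\epsilon_{j'}\xi_{j'})},\\
U_{I,k}(\xi):={}&(-1)^{k(k+1)/2}\sum_{J\subset I,\ |J|=k}\ \sum_{\epsilon\in\{\pm1\}^J}V_{\epsilon J,I\setminus J}(\xi).
\end{align*}
The dual operators act on functions of $\xi$ by
\[
(D_\ell F)(\xi):=\sum_{\nu\in\Z^n}A_{\ell,\nu}(\xi)F(\xi+\nu)\qquad(\ell=1,\dots,n).
\]
Here $A_{\ell,\nu}:=U_{J^c,\ell-|J|}V_{\epsilon J,J^c}$ if $\nu=\sum_{j\in J}\epsilon_je_j$ with $|J|\le\ell$, and $A_{\ell,\nu}:=0$ otherwise. These coefficients are polynomial in $g$ and satisfy $A_{\ell,w\nu}(w\xi)=A_{\ell,\nu}(\xi)$. Their poles are at most simple and lie on hyperplanes $\ip\alpha\xi\in\{0,\pm1\}$ with $\alpha\in\mathcal R$.

Put $\C^n_{\rm reg}:=\{\xi\mid\ip\alpha\xi\notin\Z\ \forall\alpha\in\mathcal R\}$. The following summarizes Propositions 1, 2 and Theorems 3, 4 of \cite{DE1}.

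\begin{proposition}[van Diejen--Emsiz]\label{prop:DE}
The function $\phi_\xi(x)$ is meromorphic in $\xi$, holomorphic for $(\xi,x,g)\in(\mathbb U\cup\C^n_{\rm reg})\times\C^n\times\C$, and satisfies $L\phi_\xi=q(\xi)\phi_\xi$. The function $\Phi_\xi(x)$ extends to an entire function of $(\xi,x,g)$, is $W$-invariant in $\xi$, and satisfies
\[
L\Phi_\xi(x)=q(\xi)\Phi_\xi(x),\qquad D_\ell\Phi_\xi(x)=E_\ell(x)\Phi_\xi(x)\quad(\ell=1,\dots,n).
\]
\end{proposition}

Growth in $\xi$ will be measured on the tubes $T_R:=\{\xi\mid|\re\xi_j|\le R\ \forall j\}$ by means of
\[
h(t):=\frac\pi2\Bigl(\sum_j|t_j|+\sum_{j<k}\bigl(|t_j+t_k|+|t_j-t_k|\bigr)\Bigr)=\frac\pi2\max_{w\in W}\ip{w\sigma}t\qquad(t\in\R^n),
\]
where $\sigma:=(2n-1,\dots,3,1)$.

\section{Converse theorem: solutions of the dual system}\label{sec:solutions}
Fix $x$ and consider the system
\begin{equation}\label{system}
D_\ell F=E_\ell(x)F\qquad(\ell=1,\dots,n)
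\end{equation}
for an unknown function $F(\xi)$. Its coefficients do not change when $x$ is shifted by $2\pi i\Z^n$. The next theorem says that these shifts account for all symmetric entire solutions.

\begin{theorem}[Solution Space]\label{thm:solutions}
Let $(x,g)\in\C^n\times\C$ be arbitrary.

(i) The $2^nn!$ functions $C(w\xi)\phi_{w\xi}(x)$, $w\in W$, form a basis of the meromorphic solutions of \eqref{system} over the field of $\Z^n$-periodic meromorphic functions.

(ii) The $W$-invariant entire solutions of \eqref{system} are precisely the functions
\begin{equation}\label{general}
F(\xi)=\sum_{\lambda\in\Z^n}p_\lambda\,\Phi_\xi(x+2\pi i\lambda)
\end{equation}
with $\sum_\lambda|p_\lambda|e^{R|\lambda|}<\infty$ for all $R>0$. The coefficients $p_\lambda$ are determined by $F$.
\end{theorem}

\begin{theorem}[Sharp Uniqueness]\label{thm:unique}
Let $(x,g)\in\R^n\times\C$ and $0\le\theta<2\pi$. Up to a constant factor, $\Phi_\xi(x)$ is the only $W$-invariant entire solution of \eqref{system} that satisfies on each tube $T_R$ a bound
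\begin{equation}\label{growth}
|F(\xi)|\le K(1+|\xi|)^N\exp\bigl(\theta\max_j|\im\xi_j|-h(\im\xi)\bigr),
\end{equation}
with $K$ and $N$ depending on $R$. For $\theta=2\pi$ this statement is false.
\end{theorem}

Both theorems are proved in Section \ref{sec:proof-solutions}.

\section{Whittaker transform: inversion and unitarity}\label{sec:transform}
Let $\cE$ be the Fr\'echet space of smooth functions on $\R^n$ for which all norms
\[
\|f\|_{(k)}:=\sum_{|\beta|\le k}\|e^{k|x|}\partial^\beta f\|_{L^2}\qquad(k=0,1,2,\dots)
\]
are finite. It contains $C_c^\infty=C_c^\infty(\R^n)$ as a dense subspace. Let $\cP$ be the Fr\'echet space of $W$-invariant entire functions on $\C^n$ for which all norms
\[
\|F\|_{R,N}:=\sup_{\xi\in T_R}(1+|\xi|)^Ne^{h(\im\xi)}|F(\xi)|\qquad(R>0,\ N\in\Z)
\]
are finite. Neither space depends on $g$. The \emph{Whittaker transform} is
\begin{equation}\label{transform}
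(\cF f)(\xi)=\hat f(\xi):=\int_{\R^n}f(x)\Phi_\xi(x)\,dx .
\end{equation}

\begin{theorem}[Paley--Wiener Theorem]\label{thm:PW}
For every $g\in\C$, the integral \eqref{transform} converges absolutely on $\cE$ and defines a topological isomorphism $\cF:\cE\to\cP$ such that
\[
\cF L=q\,\cF,\qquad \cF E_\ell=D_\ell\,\cF\quad(\ell=1,\dots,n).
\]
For any $\eta\in\A$ with $\eta_n>-\re\kappa$, its inverse is given by
\begin{equation}\label{inverse}
(\cF^{-1}F)(x)=\frac1{(2\pi i)^n}\int_{\eta+i\R^n}F(\xi)\,\frac{\phi_{-\xi}(x)}{C(\xi)}\,d\xi .
\end{equation}
\end{theorem}

Now let $g$ be real. Put $z_m:=-\kappa-m$ and
\[
\Sigma:=i\R_{>0}\cup\{z_m\mid m\in\Z_{\ge0},\ z_m>0\}.
\]
The discrete part of $\Sigma$ is finite, and it is empty exactly when $g\ge-\frac12$. Define a positive measure $\mathsf m$ on $\Sigma$ by
\begin{equation}\label{m}
d\mathsf m(it):=\frac1{2\pi}\Bigl|\frac{\Gamma(\kappa+it)}{\Gamma(2it)}\Bigr|^2dt,\qquad
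\mathsf m(\{z_m\}):=\frac{2z_m}{m!\,\Gamma(2z_m+m+1)} .
\end{equation}
By the reflection formula,
\begin{equation}\label{delta}
\delta(\xi):=\prod_{j<k}\ \prod_{\epsilon,\epsilon'=\pm1}\frac1{\Gamma(\epsilon\xi_j+\epsilon'\xi_k)}
=\prod_{j<k}\frac{(\xi_j^2-\xi_k^2)(\sin^2\pi\xi_j-\sin^2\pi\xi_k)}{\pi^2}.
\end{equation}
Each factor on the right is nonnegative on $\Sigma^n$, and it vanishes if both $\xi_j$ and $\xi_k$ are in the discrete part. Hence
\[
d\mathsf M(\xi):=\frac1{n!}\,\delta(\xi)\,d\mathsf m(\xi_1)\cdots d\mathsf m(\xi_n)
\]
is a positive measure on $\Sigma^n$. Let $\mathcal H$ be the Hilbert space of permutation-invariant functions in $L^2(\Sigma^n,\mathsf M)$. Restriction embeds $\cP$ continuously in $\mathcal H$.

\begin{theorem}[Plancherel Theorem]\label{thm:plancherel}
For every $g\in\R$, the Whittaker transform extends to a unitary operator from $L^2(\R^n)$ onto $\mathcal H$. On $\cP$ its inverse reads
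\[
(\cF^{-1}F)(x)=\int_{\Sigma^n}F(\xi)\Phi_\xi(x)\,d\mathsf M(\xi).
\]
\end{theorem}

\begin{corollary}[Self-Adjoint Bispectrality]\label{cor:sa}
Let $g\in\R$.

(i) The operators $D_1,\dots,D_n$ with domain $\cP$ are essentially self-adjoint in $\mathcal H$. Their closures commute strongly and have simple, absolutely continuous joint spectrum $[0,\infty)^n$.

(ii) The Hamiltonian $\mathrm H$ is essentially self-adjoint on $\cE$, and $\cF$ transforms its closure into multiplication by $-\frac12q$. For $n\ge2$ its spectrum is purely absolutely continuous and equals $[-\frac12\min(\kappa,0)^2,\infty)$.
\end{corollary}

Theorem \ref{thm:PW} is proved in Section \ref{sec:proof-PW}. Theorem \ref{thm:plancherel} and its corollary are proved in Section \ref{sec:proof-plancherel}.

\begin{remark}
Written out, the isometry in Theorem \ref{thm:plancherel} is the identity
\begin{align*}
\|f\|_{L^2}^2={}&\frac1{(2\pi)^n}\int_\A\frac{|\hat f(it)|^2}{|C(it)|^2}\,dt\\
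&+\sum_{z_m>0}\frac{\mathsf m(\{z_m\})}{(2\pi)^{n-1}}\int_{\A'}\frac{|\hat f(it,z_m)|^2\,dt}{|C'(it)|^2\prod_{j<n}|\Gamma(it_j+z_m)\Gamma(it_j-z_m)|^2},
\end{align*}
where $\A'$ and $C'$ are the chamber and the $c$-function for $n-1$ particles. The first term carries the measure proposed in \cite{BDK2}. Each further term describes a channel with one bound and $n-1$ free particles. Although the Morse well may have many levels, no channel has two bound particles.
\end{remark}

\begin{remark}
For $n=1$ one has $\Phi_\xi(x)=e^{x/2}W_{-g,\xi}(e^{-x})$ in terms of Whittaker's $W$-function \cite{DE1}, and $\mathsf M=\mathsf m$ is the spectral measure of the Morse oscillator. For instance, when $\kappa<0$ the ground state $\Phi_{z_0}(x)=\exp(-z_0x-\frac12e^{-x})$ has squared norm $\Gamma(2z_0)=1/\mathsf m(\{z_0\})$.
\end{remark}

\section{Estimates}\label{sec:estimates}

\subsection{Two consequences of the maximum principle}
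\begin{lemma}\label{lem:max}
(i) If holomorphic functions on an open subset of $\C^n$ converge locally uniformly outside a nowhere dense analytic set, then they converge locally uniformly everywhere.

(ii) If $r$ is a nonzero polynomial, then $\|F\|_{R,N}\le K\|rF\|_{R+1,N}$ for all entire $F$, with $K$ independent of $F$.
\end{lemma}
\begin{proof}
(i) Each point is the center of a small disc whose boundary circle misses the analytic set, and nearby parallel discs have the same property. Apply the maximum principle on these discs.

(ii) This is the Ehrenpreis--Malgrange division estimate. Let $u$ be a unit vector at which the top homogeneous part of $r$ takes a value $c\ne0$, so that $r(\xi+zu)=c\prod_k(z-\zeta_k)$. The maximum principle for $F(\xi+zu)\prod_k(1-\bar\zeta_kz)$ gives $|cF(\xi)|\le\max_{|z|=1}|(rF)(\xi+zu)|$. Since $h$ is Lipschitz, the claim follows.
\end{proof}

\subsection{Harish-Chandra series}
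\begin{lemma}\label{lem:HC}
There are a constant $c=c(n)$ and numbers
\begin{equation}\label{b}
0\le b_\nu\le c^m(m!)^{-1/2}\exp(c|g|^{2/3}),\qquad m=\ip\nu\rho,
\end{equation}
independent of $\xi$, with the following properties.

(i) If $-\re\xi\in\overline\A$, then $\xi\in\mathbb U$ and $|a_\nu(\xi)|\le b_\nu$.

(ii) For each $R$ there are a polynomial $r$ without zeros in $\mathbb U$ and constants $K,N$, all independent of $g$ and $\nu$, such that $|r(\xi)a_\nu(\xi)|\le K(1+|\xi|)^Nb_\nu$ on $T_R$.

(iii) If the components of $\tau\in\R^n$ are linearly independent over $\mathbb Q$, then $\psi_{\eta+is\tau}(x)\to1$ as $s\to+\infty$, uniformly for $\eta$ in bounded subsets of $\R^n$.
\end{lemma}
\begin{proof}
Define $b_\nu$ by the recurrence \eqref{rec}, with $d_\nu$ replaced by $\frac12|\nu|^2$ and $g$ by $|g|$. Let $B_m$ be the maximum of $b_\nu$ over $\ip\nu\rho=m$. Since $|\nu|\ge m/|\rho|$, we have
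\[
B_m\le c_0m^{-2}\bigl((1+|g|)B_{m-1}+B_{m-2}\bigr),\qquad c_0:=4n|\rho|^2 .
\]
Induction gives $B_m\le\frac{(2c_0)^m}{m!}\prod_{k=1}^m(1+|g|/k)$, because each of the two terms on the right contributes at most half of this bound. Now \eqref{b} follows from $1+|g|/k\le k^{1/2}(1+|g|k^{-3/2})$ and
\[
\sum_{k\ge1}\log(1+|g|k^{-3/2})\le|g|^{2/3}\int_0^\infty\log(1+y^{-3/2})\,dy .
\]

In case (i) we have $\re d_\nu\ge|\nu|^2$, which gives the claim.

On $T_R$ we have $\re d_\nu\ge\frac12|\nu|^2$ for all $\nu>0$ outside a finite set $Z$. Iteration of \eqref{rec} writes $a_\nu$ as a sum over strictly increasing chains from $0$ to $\nu$, and a chain contains each denominator $d_\mu$ at most once. So (ii) holds with $r=\prod_{\mu\in Z}d_\mu$.

In case (iii), $|d_\nu|\ge2s|\ip\tau\nu|\to\infty$ for each $\nu>0$. Thus $a_\nu\to0$, and $|a_\nu|\le b_\nu$ for all $\nu$ once $s$ is large. Dominated convergence applies.
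\end{proof}

The number of $\nu\ge0$ with $\ip\nu\rho=m$ grows polynomially in $m$. Hence, for $\eta\in\A$,
\begin{equation}\label{psi-limit}
\lim_{s\to+\infty}\psi_\xi(s\eta)=1,
\end{equation}
uniformly for $-\re\xi\in\overline\A$ and locally uniformly for $\xi\in\mathbb U$.

\begin{lemma}\label{lem:leading}
Let $p$ be meromorphic on $\C^n$, and suppose that
\[
F(\xi,y):=\sum_{w\in W}p(w\xi)C(w\xi)\phi_{w\xi}(y)
\]
is entire in $\xi$ for each $y\in\R^n$. Then $pC$ is holomorphic on $\A+i\R^n$, where it equals $\lim_{s\to+\infty}e^{-s\ip\xi\rho}F(\xi,s\rho)$.
\end{lemma}
\begin{proof}
On this tube $\re\ip{w\xi-\xi}\rho<0$ for $w\ne1$. By \eqref{psi-limit}, the limit formula therefore holds locally uniformly outside a nowhere dense analytic set. Apply Lemma \ref{lem:max}(i).
\end{proof}

Taking $p=1$, we see that for $\kappa>0$ the function $\Phi_\xi$ does not vanish identically when $\re\xi\in W\A$.

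\subsection{Local bounds for the Whittaker function}
Let $\cM\supset\cP$ be the space of $W$-invariant entire functions $F$ such that for each $R$ some norm $\|F\|_{R,-N}$ is finite.

\begin{lemma}\label{lem:local}
For $x\in\R^n$ and each multi-index $\beta$, the function $\xi\mapsto\partial_x^\beta\Phi_\xi(x)$ lies in $\cM$. For $f\in C_c^\infty$ one has $\hat f\in\cP$. The bounds are locally uniform in $(x,g)$.
\end{lemma}
\begin{proof}
Let $r$ be a polynomial that cancels the poles of $C$ in $T_R$. By Stirling's formula, $|r(\xi)C(\xi)|\le K(1+|\xi|)^Ne^{-h(\im\xi)}$ on $T_R$. Together with Lemma \ref{lem:HC}(ii), this bounds each term of \eqref{connection} and its $x$-derivatives, after multiplication by a polynomial. Lemma \ref{lem:max}(ii) removes the polynomial.

For the second claim, use $q^k\hat f=\cF(L^kf)$ and the bound $|q(\xi)|\ge|\xi|^2-2nR^2$ on $T_R$.
\end{proof}

\section{Dual operators: regularity and symmetry}\label{sec:operators}

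\subsection{Regularity}
\begin{lemma}\label{lem:regular}
Each $D_\ell$ preserves the space of $W$-invariant entire functions, as well as $\cP$ and $\cM$.
\end{lemma}
\begin{proof}
Let $F$ be $W$-invariant and entire. Then $D_\ell F$ is $W$-invariant, and we must show that its residue along each hyperplane $H=\{\ip\alpha\xi=m\}$ ($\alpha\in\mathcal R$, $m\in\Z$) vanishes.

Let $r_\nu$ be the restriction of $(\ip\alpha\xi-m)A_{\ell,\nu}(\xi)$ to $H$. For $\xi\in H$, the reflection $s_\alpha$ maps $\xi+\nu$ to $\xi+\nu^*$, where
\[
\nu^*:=\nu-(m+\ip\alpha\nu)\frac{2\alpha}{\ip\alpha\alpha}\in\Z^n .
\]
The residue is $\sum_\nu r_\nu(\xi)F(\xi+\nu)$, so it suffices to prove that $r_\nu+r_{\nu^*}=0$ for all $\nu$. This identity is polynomial in $g$, so we may assume $\kappa>0$.

Suppose first that $\nu=\nu^*$, that is, $m=-\ip\alpha\nu$. Replacing $(\alpha,m)$ by $(-\alpha,-m)$ if necessary, we may assume $\ip\alpha\nu\ge0$. If $\ip\alpha\nu>0$, the explicit formula shows that $A_{\ell,\nu}$ can only have a pole along $H$ when $-\ip\alpha\nu<m\le0$. If $\ip\alpha\nu=0$, then $A_{\ell,\nu}$ is $s_\alpha$-invariant, so it cannot have a simple pole along the mirror $H$. In both cases $r_\nu=0$.

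Suppose next that $\nu\ne\nu^*$. By Proposition \ref{prop:DE}, $\sum_\mu r_\mu(\xi)\Phi_{\xi+\mu}=0$ for generic $\xi\in H$. The difference $q(\xi+\mu)-q(\xi+\nu)=\ip{\mu-\nu}{2\xi+\mu+\nu}$ vanishes identically on $H$ only for $\mu\in\{\nu,\nu^*\}$. Separating the eigenvalues of $L$, we get $(r_\nu+r_{\nu^*})(\xi)\,\Phi_{\xi+\nu}=0$. Since $\ip\alpha{\xi+\nu}\ne0$ on $H$, we have $\re(\xi+\nu)\in W\A$ for generic $\xi\in H$. So $\Phi_{\xi+\nu}\not\equiv0$ by Lemma \ref{lem:leading}, and $r_\nu+r_{\nu^*}=0$.

The statements about $\cP$ and $\cM$ follow by clearing denominators and applying Lemma \ref{lem:max}(ii).
\end{proof}

By interpolation in $g$, if $F$ is a fixed element of $\cP$ or $\cM$, then $D_\ell F$ is a polynomial in $g$ with coefficients in the same space.

\subsection{A bilinear form that is entire in the coupling}
Let
\[
v(z):=2z\cos\bigl(\pi(\kappa+z)\bigr)\frac{\Gamma(\kappa+z)}{\Gamma(1-\kappa+z)} .
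\]
The reflection formula gives
\begin{equation}\label{v}
v(z)+v(-z)=\frac{\Gamma(\kappa+z)\Gamma(\kappa-z)}{\Gamma(2z)\Gamma(-2z)} .
\end{equation}
For $F\in\cP$ and $G\in\cM$ define
\begin{equation}\label{form}
(F,G):=\frac1{n!\,(2\pi i)^n}\int_{(c+i\R)^n}F(\xi)G(\xi)\,\delta(\xi)\prod_jv(\xi_j)\,d\xi\qquad(c>-\re\kappa).
\end{equation}
On tubes, away from its poles, the weight is bounded by $K(1+|\xi|)^Ne^{2h(\im\xi)}$. So the integral converges, does not depend on $c$, and is entire in $g$. It stays entire if $F$ and $G$ depend holomorphically on $g$ with locally uniform bounds.

If $\re\kappa>0$ we may take $c=0$. As $FG\delta$ is even in each variable, \eqref{v} yields
\begin{equation}\label{form-rep}
(F,G)=\frac1{|W|(2\pi i)^n}\int_{i\R^n}FG\hat\Delta\,d\xi,\qquad \hat\Delta(\xi):=\frac1{C(\xi)C(-\xi)} .
\end{equation}
If $g$ is real, we move the contours to the imaginary axis one at a time. The poles crossed are the $z_m>0$, and the residue of $v$ at $z_m$ is $\mathsf m(\{z_m\})$. There is no pole on the axis, owing to the factor $2z$ in $v$. Using \eqref{v} again, we obtain
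\begin{equation}\label{form-real}
(F,G)=\int_{\Sigma^n}FG\,d\mathsf M\qquad(g\in\R).
\end{equation}

\subsection{Symmetry}
\begin{lemma}\label{lem:symmetric}
For all $g\in\C$, $F\in\cP$ and $G\in\cM$, one has $(D_\ell F,G)=(F,D_\ell G)$.
\end{lemma}
\begin{proof}
For fixed $F$ and $G$ both sides are entire in $g$, so we may assume $\re\kappa>0$ and use \eqref{form-rep}.

Let $\nu=\omega_k$ with $0\le k\le\ell$, where $\omega_0:=0$, and put $I:=\{k+1,\dots,n\}$. The functional equation of the gamma function gives $A_{\ell,\nu}(\xi)=U_{I,\ell-k}(\xi)C(\xi)/C(\xi+\nu)$. Thus
\[
A_{\ell,\nu}(\xi)\hat\Delta(\xi)=\frac{U_{I,\ell-k}(\xi)}{C(\xi+\nu)C(-\xi)} .
\]
The right side is invariant under $\xi\mapsto-\xi-\nu$, whence
\begin{equation}\label{balance}
A_{\ell,\nu}(\xi)\hat\Delta(\xi)=A_{\ell,-\nu}(\xi+\nu)\hat\Delta(\xi+\nu).
\end{equation}
This function is holomorphic near the set where $\re\xi$ lies on the segment from $0$ to $-\nu$. Indeed, the factors $\Gamma(\kappa+\xi_j+\nu_j)\Gamma(\kappa-\xi_j)$ are regular there. The poles of $U_{I,\ell-k}$ are simple and belong to roots $\alpha$ supported in $I$, so they cancel against the zeros of $1/(\Gamma(\ip\alpha\xi)\Gamma(-\ip\alpha\xi))$. On the same set the function is bounded by $K(1+|\xi|)^Ne^{2h(\im\xi)}$.

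We may therefore shift the contour by $-\nu$, and \eqref{balance} gives
\[
\int_{i\R^n}A_{\ell,\nu}(\xi)F(\xi+\nu)G(\xi)\hat\Delta(\xi)\,d\xi
=\int_{i\R^n}F(\xi)A_{\ell,-\nu}(\xi)G(\xi-\nu)\hat\Delta(\xi)\,d\xi .
\]
By $W$-symmetry this holds for all $\nu$. Summation over $\nu$ completes the proof.
\end{proof}

\subsection{Derivatives from commutators}
Let $\mathfrak A$ be the algebra of differential operators generated by $L,E_1,\dots,E_n$. It contains the vector fields
\[
Y_\ell:=\tfrac12\bigl([L,E_\ell]-\ell E_\ell\bigr)=E_\ell\,\ip{\omega_\ell}\nabla .
\]
The $\omega_\ell$ form a basis of $\C^n$. Hence every $\partial^\beta$ can be written as a finite sum
\begin{equation}\label{derivatives}
\partial^\beta=\sum_ic_i\,B_i,\qquad c_i\in\C[E_1^{\pm1},\dots,E_n^{\pm1}],\quad B_i\in\mathfrak A .
\end{equation}

\section{Proof of Theorems \ref{thm:solutions} and \ref{thm:unique}}\label{sec:proof-solutions}
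Put $f_w(\xi,y):=C(w\xi)\phi_{w\xi}(y)$. Let $\Omega$ be the set of $\xi$ such that $\ip\nu\xi\notin\mathbb Q$ for all nonzero $\nu\in\Z^n$ and $\kappa\pm\xi_j\notin\Z$ for all $j$. It is a dense subset of $\mathbb U\cap\C^n_{\rm reg}$, stable under $W$ and $\Z^n$.

For $\xi\in\Omega$ the functions $f_w(\xi,\cdot)$ are nonzero by \eqref{psi-limit}. By \eqref{quasi} they transform under $2\pi i\Z^n$ by distinct characters, which do not change when $\xi$ is shifted by $\Z^n$. So they are linearly independent, and the difference equations for $\Phi_\xi=\sum_wf_w$ split:
\[
D_\ell f_w(\xi,y)=E_\ell(y)f_w(\xi,y).
\]

\subsection{A determining set}\label{ssec:determining}
We construct a set $\mathbb B\subset\Z^n$ of $|W|$ points such that, for $\xi\in\Omega$, a solution of \eqref{system} on $\xi+\Z^n$ that vanishes on $\xi+\mathbb B$ vanishes identically. The construction is modeled on Steinberg's basis \cite{St}.

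Fix $z\in\R^n\cap\C^n_{\rm reg}$. For $\mu\in\Z^n$ write $\mu+z=w\sum_\ell c_\ell\omega_\ell$ with $w\in W$ and all $c_\ell>0$. The $c_\ell$ are not integers. Let $\mathbb B$ consist of those $\mu$ for which all $c_\ell<1$. Since $w\omega_1,\dots,w\omega_n$ is a basis of $\Z^n$, there is exactly one such $\mu$ for each $w$.

If $\mu\notin\mathbb B$, choose $\ell$ with $c_\ell>1$, so that $y:=\mu+z-w\omega_\ell\in w\A$. Every shift $\nu\ne w\omega_\ell$ occurring in $D_\ell$ satisfies $\ip y\nu<\ip y{w\omega_\ell}$ and $|\nu|\le|\omega_\ell|$. Hence $|y+\nu|<|\mu+z|$. Moreover $A_{\ell,w\omega_\ell}$ has no zeros on $\Omega$. So the $\ell$th equation at the point $\xi+\mu-w\omega_\ell$ expresses $F(\xi+\mu)$ linearly through values $F(\xi+\mu')$ with $|\mu'+z|<|\mu+z|$. Induction on $|\mu+z|$ proves the claim.

\subsection{Meromorphic solutions}
We claim that the matrix $\bigl(f_w(\xi+\mu,x)\bigr)_{\mu\in\mathbb B,\,w\in W}$ is invertible for all $\xi\in\Omega$ and $x\in\C^n$.

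Let $(c_w)$ be in its kernel, and put $u_\mu(y):=\sum_wc_wf_w(\xi+\mu,y)$. By Subsection \ref{ssec:determining}, $u_\mu(x)=0$ for all $\mu\in\Z^n$. The span of the $u_\mu$ is stable under $L$ and, by the difference equations, under all $E_\ell$. By \eqref{derivatives}, all derivatives of $u_0$ then vanish at $x$. So $u_0\equiv0$, and all $c_w$ vanish.

Given a meromorphic solution $F$, Cramer's rule now provides meromorphic functions $p_w$ with
\[
F(\xi+\mu)=\sum_wp_w(\xi)f_w(\xi+\mu,x)
\]
for $\mu\in\mathbb B$. By Subsection \ref{ssec:determining} this identity holds for all $\mu\in\Z^n$. The $p_w(\xi)$ are uniquely determined by it, so they are $\Z^n$-periodic. This proves Theorem \ref{thm:solutions}(i).

\subsection{Entire solutions}
If $F$ is $W$-invariant, uniqueness of the coefficients gives $p_w(\xi)=p(w\xi)$ with $p:=p_1$. Thus $F(\xi)=F(\xi,x)$, where
\begin{equation}\label{Fp}
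F(\xi,y):=\sum_wp(w\xi)f_w(\xi,y).
\end{equation}

Suppose that $F$ is also entire. We have $LF(\xi,y)=q(\xi)F(\xi,y)$ and $E_\ell(y)F(\xi,y)=D_\ell F(\xi,y)$. By \eqref{derivatives}, each derivative $\partial_y^\beta F(\xi,y)|_{y=x}$ is therefore obtained from $F$ by applying a noncommutative polynomial in $q,D_1,\dots,D_n$. It is entire by Lemma \ref{lem:regular}.

The Taylor series of $F(\xi,y)$ about $y=x$ converges locally uniformly in $\xi$ outside a nowhere dense analytic set. By Lemma \ref{lem:max}(i), $F(\xi,y)$ is entire in $\xi$ for every $y$. Lemma \ref{lem:leading} shows that $pC$ is holomorphic on $\A+i\R^n$. Hence $p$ is holomorphic on the part of this tube where $\re\xi_n>-\re\kappa$. Being periodic, $p$ is entire.

The periodic entire functions are the series $p(\xi)=\sum_\lambda p_\lambda e^{2\pi i\ip\lambda\xi}$ with coefficients as in the theorem. For any such $p$, \eqref{quasi} shows that the series \eqref{general} converges to $F(\xi,x)$ \eqref{Fp}, locally uniformly on $\C^n_{\rm reg}$. By Lemma \ref{lem:max}(i) it converges everywhere, to an entire solution. This proves Theorem \ref{thm:solutions}(ii).

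\subsection{Uniqueness}
By Lemma \ref{lem:local}, $\Phi_\xi(x)$ satisfies \eqref{growth} with $\theta=0$. By Theorem \ref{thm:solutions} it is not identically zero in $\xi$. So $\Phi_\xi(x)\sum_j\cos2\pi\xi_j$ is a second solution when $\theta=2\pi$.

Now let $F$ satisfy \eqref{growth} with $\theta<2\pi$, and write it as in \eqref{Fp} with $p$ entire. Fix $\tau$ as in Lemma \ref{lem:HC}(iii) with $\max_j|\tau_j|=1$, and put
\[
M(s):=\max\{|p(\xi)|\mid\im\xi\in sW\tau\}.
\]
By periodicity, the maximum is attained at a point $\xi$ whose real part $\eta$ lies in the cube $2\rho+[0,1]^n\subset\A$. As $s\to+\infty$ we have, uniformly for such points,
\[
|\phi_{w\xi}(x)|=e^{\ip{w\eta}x}(1+o(1)),\qquad |C(w\xi)|\asymp s^{\ip\sigma{w\eta}+c}\,e^{-sh(\tau)},
\]
with $c=-n\re\kappa-\binom n2$. The first relation is Lemma \ref{lem:HC}(iii), and the second is Stirling's formula.

Since $\ip\sigma{w\eta}<\ip\sigma\eta$ for $w\ne1$, the term $w=1$ dominates \eqref{Fp}. For large $s$ we obtain
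\[
M(s)\le K|F(\xi)/C(\xi)|\le Ks^Ne^{\theta s}.
\]
On the other hand, $|p_\lambda|e^{-2\pi s\ip\lambda{w\tau}}\le M(s)$ for all $w$, by the integral formula for Fourier coefficients. If $\lambda\ne0$, we can choose $w$ with $-\ip\lambda{w\tau}\ge1$, and letting $s\to+\infty$ gives $p_\lambda=0$. So $F=p_0\Phi_\xi(x)$, which proves Theorem \ref{thm:unique}.

\section{Proof of Theorem \ref{thm:PW}}\label{sec:proof-PW}
For $F\in\cP$, let $(\cG F)(x)$ be the pairing \eqref{form} of $F$ with $\xi\mapsto\Phi_\xi(x)$. By Lemma \ref{lem:local} this is a smooth function on $\R^n$. Proposition \ref{prop:DE} and Lemma \ref{lem:symmetric} give
\begin{equation}\label{intertwine}
\cF L=q\cF,\quad \cF E_\ell=D_\ell\cF\ \text{ on }C_c^\infty,\qquad
\cG q=L\cG,\quad \cG D_\ell=E_\ell\cG\ \text{ on }\cP .
\end{equation}

The function $\cG F$ equals the right side of \eqref{inverse}. Indeed, for $\re\kappa>0$ we insert \eqref{connection} into \eqref{form-rep}. All $|W|$ terms contribute equally, which gives \eqref{inverse} with $\eta=0$. By Lemma \ref{lem:HC}(i) the contour can then be moved to any $\eta\in\A$. For fixed $\eta$, both sides are holomorphic in the half-plane $\re\kappa>-\eta_n$, so they agree there.

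\subsection{Inversion for compact support}\label{ssec:inversion}
We show that $\cG\cF f=f$ for $f\in C_c^\infty$.

By \eqref{intertwine}, the map $\cG\cF$ commutes with $L$ and with all $E_\ell$. The functions $E_1,\dots,E_n$ are global coordinates on $\R^n$, with convex image. So if $f(y)=0$, then Hadamard's lemma and a cutoff give $f=\sum_\ell(E_\ell-E_\ell(y))f_\ell$ with $f_\ell\in C_c^\infty$. Hence $(\cG\cF f)(y)=0$. It follows that $\cG\cF$ is multiplication by a smooth function $\Theta$, and $[L,\Theta]=0$ forces $\Theta$ to be constant. By Lemma \ref{lem:local} this constant is entire in $g$, so it suffices to compute it for $\kappa>0$.

For real $g$ and $\xi\in\Sigma^n$, the function $\Phi_\xi$ is real on $\R^n$, because $\bar\xi\in W\xi$. Hence \eqref{form-real} gives
\begin{equation}\label{isometry}
\Theta\,\|f\|_{L^2}^2=\int_{\R^n}\bar f\,\cG\cF f\,dx=\int_{\Sigma^n}|\hat f|^2\,d\mathsf M\qquad(g\in\R).
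\end{equation}
For $\kappa>0$ the right side is $(2\pi)^{-n}\int_\A|\hat f(it)/C(it)|^2dt$.

Apply this to $f_s(x):=f(x-s\rho)$, and let $\tilde f(t):=\int f(x)e^{i\ip tx}dx$. Lemma \ref{lem:HC}(i) and the Euclidean Plancherel theorem, applied termwise, show that
\[
\int f_s(x)\phi_{it}(x)\,dx=e^{is\ip t\rho}\tilde f(t)+O(e^{-s})\quad\text{in }L^2(\R^n,dt)\text{ as }s\to+\infty .
\]
Since $|C(iwt)|=|C(it)|$, we conclude that
\[
\Theta\,\|f\|_{L^2}^2=\lim_{s\to+\infty}\frac1{(2\pi)^n}\int_\A\Bigl|\sum_w\frac{C(iwt)}{C(it)}e^{is\ip{wt}\rho}\tilde f(wt)\Bigr|^2dt=\|f\|_{L^2}^2 ,
\]
because the cross terms tend to zero by the Riemann--Lebesgue lemma. So $\Theta=1$.

\subsection{A Bessel inequality for complex coupling}
We claim that for $f\in C_c^\infty$,
\begin{equation}\label{bessel}
\int_\A\Bigl|\frac{\hat f(it)}{C(\pm it)}\Bigr|^2dt\le(2\pi)^n\|f\|_{L^2}^2\qquad\text{if }\pm\im g\ge0 .
\end{equation}
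For real $g$ this follows from \eqref{isometry} by discarding the channels with a bound particle.

To treat $\im g\ge0$, take $\chi\in C_c(\A)$ and consider
\[
\Psi(g):=\int_\A\chi(t)\frac{\hat f(it)}{C(it)}\,dt .
\]
This function is holomorphic near the closed upper half-plane. There $|C(iwt)/C(it)|$ is a product of factors $|\Gamma(\kappa+it_j)/\Gamma(\kappa-it_j)|$. Each of them is at most $1$, because by Euler's product $|\Gamma(a+iy)|$ is a decreasing function of $|y|$. So \eqref{connection} and Lemma \ref{lem:HC}(i) give $|\Psi(g)|\le K\exp(c|g|^{2/3})$.

On the real axis, $|\Psi(g)|\le(2\pi)^{n/2}\|\chi\|_{L^2}\|f\|_{L^2}$. By the Phragm\'en--Lindel\"of principle this bound holds in the whole half-plane. As $\chi$ is arbitrary, \eqref{bessel} follows. The lower half-plane is treated in the same way, with $C(-it)$.

\subsection{Global bounds}\label{ssec:global}
Fix $g\in\C$. We show that for each $R$ there are $K$ and $N$ such that
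\begin{equation}\label{global}
|\Phi_\xi(x)|\le K(1+|\xi|)^Ne^{N|x|-h(\im\xi)}\qquad(\xi\in T_R,\ x\in\R^n).
\end{equation}
Below, $f\in C_c^\infty$, and the constants $K$ and $k$ do not depend on $f$.

Let $r_*(\xi):=\prod_j\xi_j\prod_{j<j'}(\xi_j^2-\xi_{j'}^2)$. By Stirling's formula,
\[
|C(\pm it)|^{-1}\ge K^{-1}(1+|t|)^{-N}|r_*(it)|e^{h(t)}\qquad(t\in\A).
\]
Apply \eqref{bessel} to $(1-L)^jf$ with $j$ large, and use the $W$-invariance of $\hat f$. This shows that for every polynomial $r$,
\begin{equation}\label{axis}
\bigl\|e^{h(t)}(r\,r_*\hat f)(it)\bigr\|_{L^2(\R^n,dt)}\le K\|f\|_{(k)} .
\end{equation}

The first difference equation moves this bound off the imaginary axis. By \eqref{intertwine},
\[
\cF(E_1L^jf)(\xi)=\sum_{\nu\in\{0,\pm e_1,\dots,\pm e_n\}}A_{1,\nu}(\xi)\,q(\xi+\nu)^j\hat f(\xi+\nu)\qquad(j=0,\dots,2n).
\]
The $2n+1$ polynomials $q(\xi+\nu)$ are distinct, and $A_{1,\nu}\not\equiv0$ for $\nu\ne0$. So this Vandermonde system can be solved for $\hat f(\xi+\nu)$, $\nu\ne0$. Iterating, we find for each $\mu\in\Z^n$ a finite relation
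\begin{equation}\label{step}
r_\mu(\xi)\hat f(\xi+\mu)=\sum_ir_{\mu,i}(\xi)\,\cF(B_{\mu,i}f)(\xi),
\end{equation}
with polynomials $r_\mu\ne0$ and $r_{\mu,i}$ and operators $B_{\mu,i}\in\mathfrak A$, all independent of $f$. (Explicit shift operators of this kind, for $g>-\frac12$, appear in \cite{BDK2}.)

We may assume that $R$ is an integer. Let $\mu$ run over the vertices of the cube $[-R-2,R+2]^n$, and put
\[
r(\xi):=\prod_\mu(r_*r_\mu)(\xi-\mu),\qquad G_w(\xi):=r(\xi)\,e^{-\frac{\pi i}2\ip{w\sigma}\xi}\hat f(\xi).
\]
The exponential factor has modulus $e^{\frac\pi2\ip{w\sigma}{\im\xi}}\le e^{h(\im\xi)}$. By \eqref{axis} and \eqref{step},
\[
\int_{\R^n}|G_w(\eta+it)|^2dt\le K\|f\|_{(k)}^2
\]
whenever $\eta$ is a vertex.

By Lemma \ref{lem:local}, $G_w$ is entire and rapidly decreasing on all tubes. Hence it is a Laplace transform $\int e^{\ip\xi y}\gamma(y)\,dy$. The last integral then equals $(2\pi)^n\int e^{2\ip\eta y}|\gamma(y)|^2dy$, which is convex in $\eta$. So the bound holds on the whole cube, and the mean value inequality gives $\sup_{T_{R+1}}|G_w|\le K\|f\|_{(k)}$. Maximizing over $w$ and applying Lemma \ref{lem:max}(ii), we arrive at
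\[
\|\hat f\|_{R,0}\le K\|f\|_{(k)} .
\]

Consequently, for $\xi\in T_R$, the function $u:=e^{h(\im\xi)}\Phi_\xi$ has norm at most $Ke^{k|y|}$ in the Sobolev space $H^{-k}$ of the unit ball centered at $y\in\R^n$. It satisfies $\nabla^2u=(Q+q(\xi))u$. On that ball, the coefficient and its derivatives up to any fixed order are $O((1+|\xi|)^2e^{2|y|})$. Each application of the interior estimate for the Laplacian, on a slightly smaller ball, gains two derivatives at the cost of such a factor. Finitely many steps and Sobolev's embedding give \eqref{global}.

It follows that \eqref{transform} converges absolutely on $\cE$. The relations \eqref{intertwine} extend to $\cE$ by density. As in Lemma \ref{lem:local}, the relation $\cF L=q\cF$ then shows that $\cF:\cE\to\cP$ is continuous. By density again, $\cG\cF f=f$ for all $f\in\cE$.

\subsection{Decay of wave packets}
We show that $\mathcal N:=\cG\cP$ is contained in $\cE$. By \eqref{intertwine}, $\mathcal N$ is stable under $\mathfrak A$. By \eqref{global} there is an $N$ such that all its elements are $O(e^{N|x|})$. Put
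\[
\gamma_\lambda(x):=\exp\Bigl(\ip\lambda x-(N+1)\sqrt{1+|x|^2}\Bigr),\qquad
\Lambda:=\{\lambda\in\R^n\mid\gamma_\lambda\mathcal N\subset L^2\}.
\]
Then $0\in\Lambda$, and $\Lambda+\omega_\ell\subset\Lambda$ for all $\ell$.

For smooth $f$ and real $\chi\in C_c^\infty$, integration by parts gives
\[
\int|\nabla(\chi f)|^2+\int(\re Q)|\chi f|^2=\int|\nabla\chi|^2|f|^2-\re\int\chi^2\bar f\,Lf .
\]
Moreover,
\begin{equation}\label{Q}
\re Q(x)\ge\sum_{j=1}^ne^{-\ip{\alpha_j}x}-K .
\end{equation}
Take $\lambda\in\Lambda$, $f\in\mathcal N$ and $\chi(x)=\gamma_\lambda(x)\chi_0(x/s)$, where $\chi_0\in C_c^\infty$ is real and equals $1$ near the origin. Since $\gamma_\lambda f$ and $\gamma_\lambda Lf$ are in $L^2$ and $|\nabla\gamma_\lambda|\le K\gamma_\lambda$, the right side of the identity stays bounded as $s\to\infty$. By \eqref{Q} and Fatou's lemma, $\lambda-\frac12\alpha_j\in\Lambda$ for all $j$.

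The vectors $\omega_\ell$ and $-\alpha_j$ generate $\Z^n$ as a semigroup, so $\Z^n\subset\Lambda$. Thus $e^{k|x|}f\in L^2$ for all $k$ and all $f\in\mathcal N$. By \eqref{derivatives} the same holds for all derivatives of $f$. Hence $\cG$ maps $\cP$ to $\cE$. It is continuous by the closed graph theorem, since $F\mapsto(\cG F)(x)$ is continuous for each $x$.

\subsection{Injectivity of $\cG$}
Let $F\in\cP$ with $\cG F=0$. The curve $s\mapsto e^{sq}F$ is continuously differentiable from $[0,\infty)$ to $\cP$. So $u_s:=\cG(e^{sq}F)$ solves $\partial_su_s=Lu_s$ in $\cE$, with $u_0=0$. By \eqref{Q}, $\partial_s\|u_s\|_{L^2}^2\le2K\|u_s\|_{L^2}^2$. Hence $u_s=0$ for all $s\ge0$.

Take $\eta\in\A$ with $\eta_n>-\re\kappa$, and evaluate $u_s$ at the point $2s\eta$ by means of \eqref{inverse}. This gives
\[
0=(2\pi)^ns^{n/2}e^{s|\eta|^2}u_s(2s\eta)=s^{n/2}\int_{\R^n}e^{-s|t|^2}\frac{F(\eta+it)}{C(\eta+it)}\,\psi_{-\eta-it}(2s\eta)\,dt .
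\]
The quotient $F/C$ is bounded and continuous on $\eta+i\R^n$. By \eqref{psi-limit}, the right side tends to $\pi^{n/2}F(\eta)/C(\eta)$ as $s\to+\infty$. So $F$ vanishes on an open subset of $\R^n$, and therefore $F=0$.

Finally, for any $F\in\cP$ we have $\cG(\cF\cG F-F)=0$, so $\cF\cG F=F$. This completes the proof of Theorem \ref{thm:PW}.

\section{Proof of Theorem \ref{thm:plancherel} and Corollary \ref{cor:sa}}\label{sec:proof-plancherel}
Let $g$ be real. By \eqref{isometry} with $\Theta=1$, the transform extends from $C_c^\infty$ to an isometry $L^2(\R^n)\to\mathcal H$. On $\cE$ this extension agrees with \eqref{transform}, by continuity of $\cF:\cE\to\cP$. By Theorem \ref{thm:PW} its range contains $\cP$, and on $\cP$ its inverse is $\cG$. In view of \eqref{form-real}, it only remains to show that $\cP$ is dense in $\mathcal H$.

The space $\cP$ contains $e^{q(\xi)}P(\xi_1^2,\dots,\xi_n^2)$ for every symmetric polynomial $P$. The map $\xi\mapsto y:=(\xi_1^2,\dots,\xi_n^2)$ is injective on $\Sigma^n$. It carries $e^{2q}d\mathsf M$ to a symmetric measure on $\R^n$ for which $e^{|y|}$ is integrable. Polynomials are dense in $L^2$ of any such measure, and by averaging, symmetric polynomials are dense in its symmetric part. This proves Theorem \ref{thm:plancherel}.

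By Theorems \ref{thm:PW} and \ref{thm:plancherel}, the operators $D_\ell$ on $\cP$ are unitarily equivalent to the multiplications by $E_\ell$ on $\cE$. These are essentially self-adjoint, because $(E_\ell\pm i)C_c^\infty=C_c^\infty$. Since $(E_1,\dots,E_n)$ is a diffeomorphism from $\R^n$ onto $(0,\infty)^n$, part (i) of the corollary follows.

Likewise, $\mathrm H$ on $\cE$ is unitarily equivalent to multiplication by $-\frac12q$ on $\cP$. The density argument above also applies to the measure $(1+q^2)e^{2q}d\mathsf M$. So $(q\pm i)\cP$ is dense in $\mathcal H$, which proves essential self-adjointness.

For $n\ge2$, every component of $\mathsf M$ has at least $n-1$ continuous variables, by \eqref{delta}. Hence the image of $\mathsf M$ under $-\frac12q$ is absolutely continuous. Its support is the union of $[0,\infty)$ and the half-lines $[-\frac12z_m^2,\infty)$ with $z_m>0$. This proves part (ii).

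\end{document}
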